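\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\begin{abstract}
We show that the quasi-Maxwell formula for the force on a spinning particle, completed by a hidden momentum term, is an exact law for stationary test bodies of any size. We then prove that spin cannot make a body hover above a black hole. Outside any Kerr-Newman black hole, a bounded neutral test body which obeys the weak and strong energy conditions and is confined to a closed hemisphere must lie in the equatorial plane. No symmetry, equation of state or multipole expansion is assumed. The conclusion fails for naked singularities, under the dominant energy condition alone, and in the NUT spacetime.
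\end{abstract}

\title[Spin-curvature coupling for extended bodies]{Spin-curvature coupling for extended bodies and the impossibility of hovering above a Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
This paper extends the quasi-Maxwell description of the spin-curvature coupling to bodies of arbitrary size, and decides whether this coupling can hold such a body above a black hole.

Nat\'ario \cite{N07} wrote the force on a pole-dipole particle at rest in a stationary spacetime in terms of the gravitational and gravitomagnetic fields, and used it to find equilibrium positions. He observed that at an equilibrium the ratio of spin to mass is typically comparable to the radius of curvature. By M{\o}ller's bound \cite{M49}, a body with positive energy density is at least as large as this ratio, so there is no reason for its higher multipoles to be negligible. For instance, the pole-dipole equations have equilibria all along the axis of a rotating black hole \cite{SK06}, but they cannot tell whether any real body is able to stay there.

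We work instead with the full conservation law, and obtain two results. Theorem~\ref{exact} shows that Nat\'ario's formula, with one additional term, holds exactly as a force density inside stationary bodies. Theorem~\ref{main}, our main result, shows that no bounded neutral test body obeying the weak and strong energy conditions can remain strictly on one side of the equatorial plane of a Kerr-Newman black hole. It allows arbitrary internal motions and stresses, holds in the ergoregion, and includes extremal black holes.

There are six sections. The first fixes the quasi-Maxwell notation, and the second collects the facts we need about test bodies and energy conditions. The exact force law is derived in the third section, and the Kerr-Newman spacetime is treated in the fourth. The fifth section shows that neither the horizon nor the strong energy condition can be dispensed with. In the sixth we construct rings which do hover in the NUT spacetime, and compare them with the equilibria of \cite{N07}.

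Our sign conventions are those of \cite{W84}. The indices $a,b$ are abstract spacetime indices, while $i,j,k$ refer to the space manifold.

\section{Quasi-Maxwell formalism for stationary spacetimes}
We recall the formalism as used in \cite{N07}; see also \cite{LL97, LN98, CN14}. Where the Killing field $K=\partial_t$ is timelike, the metric can be written as
\[
g = -\omega^0 \otimes \omega^0 + h, \qquad \omega^0 = e^{\phi}(dt + A),
\]
where $\phi$, $A$ and $h$ are a function, a $1$-form and a Riemannian metric on the oriented {\bf space manifold} $\Sigma$. Vector calculus operations refer to $h$, and vector fields on $\Sigma$ are identified with their lifts orthogonal to $K$. The {\bf gravitational} and {\bf gravitomagnetic fields} are
\[
{\bf G} = -\grad \phi, \qquad {\bf H} = -e^{\phi} \curl A^\sharp,
\]
so that
\begin{equation} \label{divH}
\dive (e^{-\phi} {\bf H}) = 0 \Leftrightarrow \dive {\bf H} = -{\bf G} \cdot {\bf H}.
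\end{equation}
The main result of \cite{N07} is that a pole-dipole particle at rest with spin ${\bf s}$ is subject to the torque $\frac12 {\bf s} \times {\bf H}$ and, besides its weight, to the force
\begin{equation} \label{F}
{\bf F} = \frac12 \nabla {\bf H} \cdot {\bf s} - \frac12 (\dive {\bf H}) {\bf s} - ({\bf s} \cdot {\bf H}) {\bf G},
\end{equation}
where $(\nabla {\bf H} \cdot {\bf s})_j = s^i \nabla_j H_i$.

\section{Extended body in General Relativity}
Consider a spacetime $\bbR \times \Sigma$ whose metric is independent of the coordinate $t \in \bbR$. In this section $\partial_t$ need not be timelike. A {\bf test body} is a symmetric tensor $T^{ab}$ which is conserved, that is,
\begin{equation} \label{conserved}
\int T^{ab} \nabla_a Y_b = 0
\end{equation}
for all compactly supported smooth vector fields $Y$. The spacetime volume element is understood. To include particles, strings and membranes, we allow $T$ to be a Radon measure. We write $|T|$ for its norm with respect to a fixed $t$-independent Riemannian metric. For a measure, pointwise conditions refer to the density of $T$ with respect to $|T|$.

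The body is {\bf confined} to a compact set $C \subset \Sigma$ if it is supported in $\bbR \times C$, and it is {\bf bounded} if
\[
\sup_{\tau \in \bbR} \int_{\tau \leq t \leq \tau + 1} |T| < \infty.
\]
Confined bodies which are stationary, or periodic in $t$, are automatically bounded.

Fix a smooth function $\chi$ with unit integral which is positive on $(0,1)$ and zero elsewhere. If $X$ is a $t$-independent vector field, we define the {\bf momentum} of a confined body along $X$ as
\[
P_X(\tau) = \int \chi(t - \tau) \, T^{ab} (\nabla_a t) X_b.
\]
Taking $Y = \chi(t-\tau) X$ near $\bbR \times C$ in (\ref{conserved}) gives the {\bf force} along $X$,
\begin{equation} \label{force}
\frac{dP_X}{d\tau} = \int \chi(t - \tau) \, T^{ab} \nabla_a X_b.
\end{equation}
This identity is the starting point of Dixon's theory \cite{D70, H20}, where $X$ is adapted to a worldline and the integrand is expanded in multipoles. We will instead choose $X$ so that the integrand has a sign.

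Recall that the {\bf weak} and {\bf strong energy conditions} require, respectively,
\[
T_{ab} u^a u^b \geq 0 \qquad \text{and} \qquad \left( T_{ab} - \frac12 (\tr T) g_{ab} \right) u^a u^b \geq 0
\]
for all timelike vectors $u$, and hence for all causal ones. The sign will come from the following algebraic fact.

\begin{Lemma} \label{algebra}
Let $q$ be a symmetric bilinear form at a point. Assume that there is $\lambda > 0$ such that $q - \lambda g$ is positive definite and $\tr q < 2 \lambda$. Then $T^{ab} q_{ab} > 0$ for every $T \neq 0$ obeying the weak and strong energy conditions.
\end{Lemma}

\begin{proof}
Since $q - \lambda g$ is positive definite, it is diagonal in some $g$-orthonormal frame $\{e_0, e_1, e_2, e_3\}$ with $e_0$ timelike. Its entries $\mu_0, \ldots, \mu_3$ are positive, and $\mu_0 - \sum_i \mu_i = 4\lambda - \tr q$. Setting $\rho = T^{00}$ and $p_i = T^{ii}$, we have
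\begin{align*}
T^{ab} q_{ab} & = \mu_0 \rho + \sum_i \mu_i p_i + \lambda \Big( -\rho + \sum_i p_i \Big) \\
& = \sum_i \mu_i (\rho + p_i) + (2\lambda - \tr q) \rho + \lambda \Big( \rho + \sum_i p_i \Big).
\end{align*}
The weak condition for $e_0 \pm e_i$ and $e_0$ gives $\rho + p_i \geq 0$ and $\rho \geq 0$, and the strong condition for $e_0$ gives $\rho + \sum_i p_i \geq 0$. Thus all terms are nonnegative. If they all vanish then $\rho = p_i = 0$, and the weak condition reads $2T(e_0,v) + T(v,v) \geq 0$ for small spatial vectors $v$. Hence $T(e_0, \cdot) = 0$, and the spatial part of $T$ is positive semidefinite with zero diagonal. Therefore $T=0$.
\end{proof}

Pairing a conserved tensor with fields on which an energy condition makes it positive is an idea familiar from the theorems on geodesic motion \cite{GJ75, GW18}, which use the dominant energy condition.

\section{Extended body in Quasi-Maxwell formalism}
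Assume that $K$ is timelike, and let $\rho$, ${\bf j}$ and $\sigma$ be the energy density, energy current and stress measured by the stationary observers. If ${\bf X}$ is a vector field on $\Sigma$ then $\omega^0({\bf X}) = 0$. Since $d\omega^0 = d\phi \wedge \omega^0 + e^\phi dA$, Cartan's formula gives
\[
\Lie_{\bf X} \omega^0 = - ({\bf G} \cdot {\bf X}) \, \omega^0 - ({\bf H} \times {\bf X})^\flat.
\]
The integrand in (\ref{force}) is therefore
\begin{equation} \label{integrand}
T^{ab} \nabla_a X_b = \frac12 T^{ab} (\Lie_{\bf X} g)_{ab} = (\rho {\bf G} + {\bf j} \times {\bf H}) \cdot {\bf X} + \sigma^{ij} \nabla_i X_j.
\end{equation}
For $X = fK$, with $f$ a function on $\Sigma$, it is $-e^\phi \, {\bf j} \cdot \grad f$. As the volume element is $e^\phi dt \, dV$, a {\bf stationary} tensor (one with $\Lie_K T = 0$) is conserved if and only if it satisfies the standard equations
\begin{equation} \label{stationary}
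\dive (e^{2\phi} {\bf j}) = 0, \qquad e^{-\phi} \nabla_i (e^\phi \sigma^{ij}) = (\rho {\bf G} + {\bf j} \times {\bf H})^j,
\end{equation}
understood in the sense of distributions.

By (\ref{divH}) and (\ref{stationary}), $e^\phi \, {\bf j} \times {\bf H}$ is exactly the Amp\`ere force of the divergenceless field ${\bf B} = e^{-\phi} {\bf H}$ on the divergenceless current $e^{2\phi} {\bf j}$. This suggests describing the current by a magnetization, as in magnetostatics \cite{J98}. Suppose that the body is confined to a compact subset of an open set diffeomorphic to $\bbR^3$. By the Poincar\'e lemma with compact supports, which also holds for distributions, there is a compactly supported ${\bf S}$ with $e^{2\phi} {\bf j} = \frac12 \curl {\bf S}$. We call ${\bf s} = e^{-2\phi} {\bf S}$ a {\bf spin density} for the body. It satisfies
\begin{equation} \label{spin}
{\bf j} = \frac12 \curl {\bf s} + {\bf s} \times {\bf G},
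\end{equation}
and in flat spacetime $\int {\bf s} = \int {\bf x} \times {\bf j}$ is the total angular momentum.

Since $\dive {\bf B} = 0$, we have
\[
(\curl {\bf S} \times {\bf B})_j = B^i \nabla_i S_j - B^i \nabla_j S_i = \nabla_i \left( B^i S_j - ({\bf S} \cdot {\bf B}) \delta^i_j \right) + S_i \nabla_j B^i,
\]
that is,
\[
({\bf j} \times {\bf H})_j = \frac12 e^{-\phi} \nabla_i \left[ e^\phi \left( H^i s_j - ({\bf s} \cdot {\bf H}) \delta^i_j \right) \right] + \frac12 s_i \nabla_j H^i + \frac12 ({\bf s} \cdot {\bf H}) G_j.
\]
Define the {\bf mass density} and the {\bf effective stress} by
\begin{equation} \label{mass}
m = \rho + {\bf s} \cdot {\bf H}, \qquad \hat\sigma^{ij} = \sigma^{ij} - \frac12 H^i s^j + \frac12 ({\bf s} \cdot {\bf H}) h^{ij}.
\end{equation}
The second equation in (\ref{stationary}) then says that $e^{-\phi} \nabla_i (e^\phi \hat\sigma^{ij})$ is the $j$-th component of
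\[
m {\bf G} + \frac12 \nabla {\bf H} \cdot {\bf s} - \frac12 ({\bf s} \cdot {\bf H}) {\bf G}.
\]
Using (\ref{divH}), (\ref{F}) and $({\bf s} \times {\bf G}) \times {\bf H} = ({\bf s} \cdot {\bf H}) {\bf G} - ({\bf G} \cdot {\bf H}) {\bf s}$, we arrive at the following result.

\begin{Thm} \label{exact}
Every stationary test body confined to a compact subset of an open set diffeomorphic to $\bbR^3$ has a spin density ${\bf s}$. For any choice of ${\bf s}$,
\begin{align}
e^{-\phi} \nabla_i (e^\phi \hat\sigma^{ij}) & = \left( m {\bf G} + {\bf F} + \frac12 ({\bf s} \times {\bf G}) \times {\bf H} \right)^j, \label{law} \\
\varepsilon_{kij} \hat\sigma^{ij} & = \frac12 ({\bf s} \times {\bf H})_k, \label{torque}
\end{align}
where ${\bf F}$ is given pointwise by (\ref{F}). Conversely, every solution $(m, {\bf s}, \hat\sigma)$ of these equations defines a stationary conserved tensor through (\ref{spin}) and (\ref{mass}).
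\end{Thm}

Here (\ref{torque}) is just the symmetry of $\sigma$, and the converse follows by reversing the computation.

Thus the force (\ref{F}) and the torque $\frac12 {\bf s} \times {\bf H}$ are exact as densities. Finite size effects enter only through the distribution of mass and spin, and through the stress which transmits forces between the parts of the body. The additional term in (\ref{law}) is the gravitomagnetic force on the {\bf hidden momentum} ${\bf s} \times {\bf G}$ of (\ref{spin}). For pole-dipole particles this momentum is well known \cite{GHW10}, and it is part of the exact electromagnetic analogies developed in \cite{CN14, CNZ16}.

The particle equations are recovered by taking $\hat\sigma = 0$, with $m$ and ${\bf s}$ concentrated at a point. Then ${\bf s} \times {\bf H} = {\bf 0}$, and (\ref{law}) reduces to $m {\bf G} + {\bf F} = {\bf 0}$ precisely when ${\bf s} \times ({\bf G} \times {\bf H}) = {\bf 0}$. This is the alignment found in \cite{N07} for the Mathisson-Pirani condition.

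\section{Extended body in Kerr-Newman spacetime}
Equations (\ref{law}) and (\ref{torque}) take no account of the energy conditions. To see what these conditions allow outside a black hole we return to (\ref{force}), which also applies to time-dependent bodies and in the ergoregion. Bodies are assumed to be neutral, so that (\ref{conserved}) holds.

The Kerr-Newman metric has the orthonormal coframe
\begin{align*}
\omega^0 & = \sqrt{\frac{\Delta}{D}} \, (dt - a \sin^2\theta \, d\varphi), & \omega^1 & = \sqrt{\frac{D}{\Delta}} \, dr, \\
\omega^2 & = \sqrt{D} \, d\theta, & \omega^3 & = \frac{\sin\theta}{\sqrt{D}} \left( (r^2 + a^2) d\varphi - a \, dt \right),
\end{align*}
where
\[
D = r^2 + a^2 \cos^2\theta, \qquad \Delta = r^2 - 2Mr + a^2 + Q^2.
\]
(This $\omega^0$ is Carter's, and differs from that of the first section.) Throughout this section we assume that
\[
M > 0, \qquad a^2 + Q^2 \leq M^2,
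\]
and $\Sigma$ is the exterior region $r > M + \sqrt{M^2 - a^2 - Q^2}$.

\begin{Prop} \label{sign}
For every compact set $C \subset \Sigma$ there exist a smooth $t$-independent vector field $X$, normal to the equatorial plane along that plane, a smooth symmetric tensor field $q$ and a constant $c > 0$ such that
\[
\nabla_{(a} X_{b)} = \cos\theta \, q_{ab} \qquad \text{and} \qquad T^{ab} q_{ab} \geq c \, |T|
\]
for all tensors $T$ at points of $\bbR \times C$ which obey the weak and strong energy conditions.
\end{Prop}

\begin{proof}
We begin with a general field
\[
X = -\sqrt{\Delta} \, u \, \partial_r + v \, \partial_\theta,
\]
where $u$ and $v$ are functions of $(r,\theta)$. Set
\[
k = -\frac{X(D)}{2D} = \frac{r \sqrt{\Delta} \, u + a^2 \sin\theta \cos\theta \, v}{D}.
\]
Using $\sqrt{D} \, d\varphi = a \, \omega^0 / \sqrt{\Delta} + \omega^3 / \sin\theta$, we find
\begin{align*}
\Lie_X \omega^0 & = \left( k - \frac{(r-M) u}{\sqrt{\Delta}} - \frac{2a^2 \sin\theta \cos\theta \, v}{D} \right) \omega^0 - \frac{2a \sqrt{\Delta} \cos\theta \, v}{D} \, \omega^3, \\
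\Lie_X \omega^3 & = \left( k + v \cot\theta - \frac{2r \sqrt{\Delta} \, u}{D} \right) \omega^3 - \frac{2ar \sin\theta \, u}{D} \, \omega^0, \\
\Lie_X \omega^1 & = - \left( k + \sqrt{\Delta} \, \partial_r u \right) \omega^1 - (\partial_\theta u) \, \omega^2, \\
\Lie_X \omega^2 & = \left( -k + \partial_\theta v \right) \omega^2 + \sqrt{\Delta} \, (\partial_r v) \, \omega^1.
\end{align*}
The function $w = r - M + \sqrt{\Delta}$ is positive on $\Sigma$ and satisfies $\sqrt{\Delta} \, w' = w$. For a small constant $\epsilon > 0$, we choose
\begin{equation} \label{X}
u = \frac{f_+ \cos\theta}{w}, \qquad v = \frac{f_- \sin\theta}{w}, \qquad f_\pm = 1 \pm \epsilon w^2.
\end{equation}
Then $X$ is smooth, also on the axis, and is normal to the equatorial plane. Moreover,
\[
\sqrt{\Delta} \, \partial_r v = \partial_\theta u, \qquad -\sqrt{\Delta} \, \partial_r u = \partial_\theta v = \frac{f_- \cos\theta}{w}.
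\]
Substituting into the Lie derivatives above, we obtain
\[
\frac12 \Lie_X g = \frac{\cos\theta}{wD} \, \hat{q}, \qquad
\hat{q} = \begin{pmatrix}
\beta + \nu & 0 & 0 & -a\gamma \sin\theta \\
0 & \alpha & 0 & 0 \\
0 & 0 & \alpha & 0 \\
-a\gamma \sin\theta & 0 & 0 & \beta
\end{pmatrix}
\]
in this coframe, where
\begin{align*}
\alpha & = (D - a^2 \sin^2\theta) f_- - r \sqrt{\Delta} \, f_+, & \beta & = \alpha + 2a^2 f_- \sin^2\theta, \\
\gamma & = r f_+ - \sqrt{\Delta} \, f_-, & \nu & = D \left( \frac{r-M}{\sqrt{\Delta}} f_+ - f_- \right).
\end{align*}
The tensor $q = \hat{q}/(wD)$ is smooth away from the axis by this formula, and near the axis because there it equals $\Lie_X g/(2\cos\theta)$. On the axis the formula holds in the limit of the coframe along any meridian.

Since $a^2 + Q^2 \leq M^2$, we have $\sqrt{\Delta} \leq r - M$. As $f_+ > 0$ and $f_+ > f_-$, this implies $\nu > 0$. For $\epsilon = 0$ we would have
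\[
\gamma = r - \sqrt{\Delta} \in [M, r), \qquad \alpha = r\gamma + a^2 \cos 2\theta, \qquad \beta = r\gamma + a^2.
\]
Because $r > M \geq |a|$, this gives $\alpha \geq rM - a^2 > 0$ and $2\beta > \gamma^2$. We can therefore fix $\epsilon > 0$ so small that
\[
f_- > 0, \qquad \alpha > 0, \qquad 2 f_- \beta > \gamma^2
\]
everywhere on $C$. In particular, $\beta \geq \alpha > 0$.

At a point of $C$, choose $0 < \delta < \min\{\alpha, \nu/2\}$ and set $\lambda = \alpha - \delta > 0$. Then
\[
\tr \hat{q} = 2\alpha - \nu < 2\lambda.
\]
The entries $11$ and $22$ of $\hat{q} - \lambda g$ are equal to $\delta$. The remaining $2 \times 2$ block has positive diagonal entries, and its determinant is
\[
(\beta + \nu + \lambda)(2a^2 f_- \sin^2\theta + \delta) - a^2 \gamma^2 \sin^2\theta > a^2 \sin^2\theta \, (2 f_- \beta - \gamma^2) \geq 0.
\]
Hence $\hat{q} - \lambda g$ is positive definite, and Lemma~\ref{algebra} gives $T^{ab} q_{ab} > 0$ for $T \neq 0$. The tensors of unit norm over $\{0\} \times C$ which obey both energy conditions form a compact set, and this provides the constant $c$.
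\end{proof}

For $\epsilon = 0$, the field (\ref{X}) is the downward translation $-\partial_z$ in the quasi-isotropic coordinates $(z, \varrho) = (w\cos\theta, w\sin\theta)$. The term in $\epsilon$ is needed only to make $\nu$ positive in the extremal case. By (\ref{force}), the proposition says that a body in the northern hemisphere is at all times pulled downwards, whatever its spin and internal stresses.

\begin{Thm} \label{main}
Outside a Kerr-Newman black hole, let $T$ be a bounded test body which obeys the weak and strong energy conditions and is confined to a compact subset of $\{\cos\theta \geq 0\}$. Then $T$ is supported in the equatorial plane. In particular, no nonzero such body is confined to a compact subset of $\{\cos\theta > 0\}$.
\end{Thm}

\begin{proof}
Let $X$ be given by Proposition~\ref{sign}. By (\ref{force}),
\[
\frac{dP_X}{d\tau} \geq c \int \chi(t - \tau) \cos\theta \, |T| \geq 0.
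\]
Since the body is bounded, $P_X$ is bounded. It therefore has finite limits $P_\pm$ as $\tau \to \pm\infty$, and
\begin{equation} \label{total}
c \int \cos\theta \, |T| \leq P_+ - P_-.
\end{equation}
It suffices to prove that $P_\pm = 0$.

Let $T_n$ be the translate of $T$ which brings the time $t = n$ to $t = 0$. By boundedness, a subsequence converges weakly, as $n \to +\infty$, to a measure $T_\infty$. This limit is again conserved and confined. The left-hand side of (\ref{total}) is finite, so $\cos\theta \, T_n \to 0$ and hence $\cos\theta \, T_\infty = 0$. Applying (\ref{conserved}) to $T_\infty$ with $Y = \cos\theta \, Z$, for an arbitrary compactly supported $Z$, we obtain
\[
T_\infty^{ab} \nabla_a \cos\theta = 0.
\]
On the equatorial plane, which supports $T_\infty$, the field $X$ is proportional to the gradient of $\cos\theta$. Therefore
\[
P_+ = \lim_{n \to +\infty} P_X(n) = \int \chi(t) \, T_\infty^{ab} (\nabla_a t) X_b = 0.
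\]
The same argument with $n \to -\infty$ gives $P_- = 0$.
\end{proof}

The equatorial circular orbits show that the conclusion cannot be improved. When $a = 0$, the theorem applies to every hemisphere.

The strict inequality in Proposition~\ref{sign} has two further consequences. The first allows the body to have a gravitational field of its own, in the sense of \cite{EG04}.

\begin{Cor} \label{stable}
Let $C \subset \{\cos\theta > 0\}$ be compact. There is $\delta > 0$ with the following property. Let $\tilde{g}$ be a Lorentzian metric near $\bbR \times C$, possibly time-dependent, which differs from $g$ by less than $\delta$ in the uniform $C^1$ norm on $\bbR \times C$. Then no nonzero bounded tensor confined to $C$ is conserved and obeys the weak and strong energy conditions with respect to $\tilde{g}$.
\end{Cor}

\begin{proof}
Let $c' = c \min_C \cos\theta$. For small $\delta$ we have $\frac12 T^{ab} (\Lie_X \tilde{g})_{ab} \geq \frac12 c' |T|$ whenever $T$ obeys the energy conditions for $\tilde{g}$. Otherwise, take a sequence of counterexamples with $\delta \to 0$ and $|T| = 1$, and translate them to $t = 0$. A subsequence converges to a unit tensor which obeys the energy conditions for $g$, because $g$-timelike vectors are timelike for nearby metrics. This limit contradicts Proposition~\ref{sign}.

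Identity (\ref{force}) holds for $\tilde{g}$, as its derivation does not use stationarity. Thus $P_X$ is bounded and $P_X' \geq \frac12 c' \int \chi(t-\tau) |T|$, so that $\int |T| < \infty$. It follows that $P_X \to 0$ as $\tau \to \pm\infty$. Since $P_X$ is nondecreasing, it vanishes identically, and so does $T$.
\end{proof}

For $Q = 0$ one can take $T$ to be the Einstein tensor of $\tilde{g}$. The corollary then excludes hovering bodies in exact solutions of Einstein's equations which are sufficiently close to Kerr on $\bbR \times C$.

The second consequence replaces boundedness by the dominant energy condition, and gives a time of fall which is the same for all bodies.

\begin{Cor}
Let $C \subset \{\cos\theta > 0\}$ be a compact set on which some Killing field $L = \partial_t + \Omega \partial_\varphi$ is timelike, for instance a set outside the ergoregion. There is $t_C < \infty$ such that no nonzero test body obeying the dominant and strong energy conditions stays in $C$ during an interval of $t$ longer than $t_C$.
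\end{Cor}

\begin{proof}
Suppose that the body is in $C$ for $t_1 < t < t_2$, and let $t_1 < \tau < t_2 - 1$. By (\ref{force}), the energy $E = -P_L$ is independent of $\tau$. The fields $L$ and $-\grad t$ are timelike and future-pointing on $C$. The dominant energy condition therefore makes $E$ comparable to $\int \chi(t - \tau) |T|$, with constants depending only on $C$ and $L$. Hence $E > 0$, and there are $c_1, c_2 > 0$, independent of the body, such that $|P_X| \leq c_1 E$ and $P_X' \geq c_2 E$. We conclude that $t_2 - t_1 \leq 1 + 2c_1/c_2$.
\end{proof}

The question of whether spin-spin repulsion can balance gravitational attraction goes back to Wald \cite{W72}, who worked at pole-dipole order. Constraints on the motion of test bodies in Kerr were later obtained at quadrupole order by Harte \cite{H20}. The closest precedents of Theorem~\ref{main} that we know concern particular bodies. Kerr has no non-equatorial circular geodesics \cite{dF79}, and Kolo\v{s} and Stuchl\'ik \cite{KS13} found numerically that current-carrying string loops have off-equatorial equilibria for $|a| > M$ but not for $|a| \leq M$. Theorem~\ref{main} covers every matter model obeying the two energy conditions.

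For fully self-gravitating systems, there are nonexistence results for static configurations \cite{SYY06, BS09}, for stationary bodies with opposite spins separated by a totally geodesic surface \cite{BGS09}, and for several black holes in vacuum \cite{NH09, HLLZ26}. These do not cover a material body spinning in the same sense as a nearby black hole, which is the repulsive case. Our results do, but only when the field of the body is weak. They say nothing about bodies which extend to both sides of the equatorial plane.

\section{Role of the horizon and of the strong energy condition}
Theorem~\ref{main} fails for every Kerr-Newman metric with $M > 0$ and $a^2 + Q^2 > M^2$. In this case $e^{2\phi} = \Delta/(r^2 + a^2)$ is positive on the axis $\theta = 0$, $r > 0$, and has a critical point at
\[
r = \frac{Q^2 + \sqrt{Q^4 + 4M^2 a^2}}{2M}.
\]
There ${\bf G} = {\bf 0}$, and a particle without spin remains at rest. The theorem is thus true exactly for those members of the family with $M>0$ which have a horizon.

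The strong energy condition cannot be dropped either, even if the dominant energy condition is imposed. Consider the Schwarzschild metric in isotropic coordinates $(x,y,z)$, with $R^2 = x^2 + y^2 + z^2$:
\[
e^\phi = \frac{2R - M}{2R + M}, \qquad h = \left( 1 + \frac{M}{2R} \right)^4 (dx^2 + dy^2 + dz^2).
\]
Let $\Gamma$ be the circle $R = 1$, $z = \frac13$, whose coordinate radius is $b = \sqrt{8}/3$. We take $M$ to be small, which is only a choice of the size of $\Gamma$.

A static domain wall on a surface $S$ has unit surface density and stress $-h|_S$. By (\ref{integrand}), the force on it along ${\bf X}$ is minus the first variation of $\int_S e^\phi dA$. For $M = 0$, the flat disc bounded by $\Gamma$ is a critical point of this functional, and its Jacobi operator is the Dirichlet Laplacian. The implicit function theorem then gives, for small $M$, an axisymmetric critical disc bounded by $\Gamma$, within $O(M)$ of the flat one in the $C^2$ norm. The force on this wall reduces to a boundary term on $\Gamma$.

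Now add a static ring on $\Gamma$ with constant line density $\rho$ and pressure $p$. The total force is an axisymmetric meridional vector field along $\Gamma$. It therefore vanishes if its integrals against ${\bf X}_1 = -\partial_z$ and ${\bf X}_2 = R \partial_R$ do. These fields satisfy
\begin{align*}
{\bf G} \cdot {\bf X}_1 & = \frac{Mz}{R^3} + O(M^2), & \frac12 \Lie_{{\bf X}_1} h & = \left( \frac{Mz}{R^3} + O(M^2) \right) h, \\
{\bf G} \cdot {\bf X}_2 & = O(M), & \frac12 \Lie_{{\bf X}_2} h & = (1 + O(M)) \, h.
\end{align*}
We obtain two linear equations for $(\rho, p)$. The integral of $z/R^3$ over the flat disc is $4\pi/3$, so after the first equation is divided by $M$ they converge, as $M \to 0$, to
\[
\frac{2\pi b}{3} (\rho + p) - \frac{4\pi}{3} = 0, \qquad 2\pi b \, p - 2\pi b^2 = 0.
\]
This system is nondegenerate, with solution $p = b$, $\rho = \frac54 b$. For small $M$ we thus have an exact static test body in the open northern hemisphere, with $\rho > p > 0$ on the ring. It obeys the dominant energy condition, while the wall violates the strong one.

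\section{Spinning ring in NUT spacetime}
The equilibria computed in \cite{N07} belong to the NUT spacetime, where the situation is different. With $M \geq 0$ and $l > 0$, set now
\[
D = r^2 + l^2, \qquad \Delta = r^2 - 2Mr - l^2.
\]
Outside the horizon,
\[
e^{2\phi} = \frac{\Delta}{D}, \qquad h = e^{-2\phi} dr^2 + D (d\theta^2 + \sin^2\theta \, d\varphi^2), \qquad {\bf H} = \frac{2l e^\phi}{D} E_r,
\]
where $\{E_r, E_\theta, E_\varphi\}$ is the obvious right-handed orthonormal frame. We place the string singularity at $\theta = \pi$. Note that
\[
\phi' = \frac{r - M}{\Delta} - \frac{r}{D} = \frac{Mr^2 + 2l^2 r - Ml^2}{\Delta D} > 0.
\]
The equilibrium condition of \cite{N07} for a particle with radial spin can be written as
\begin{equation} \label{particle}
\frac{{\bf s} \cdot {\bf H}}{m} = \frac{\phi'}{\phi' - r/D}.
\end{equation}

Consider a ring at fixed $r$ and fixed $\theta \in (0, \frac\pi2)$, with constant line densities $\rho > 0$, ${\bf j} = j E_\varphi$ and $\sigma = p \, E_\varphi \otimes E_\varphi$. The first equation in (\ref{stationary}) holds trivially. The second becomes
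\[
\rho {\bf G} + {\bf j} \times {\bf H} + p \grad \log (\sqrt{D} \sin\theta) = {\bf 0},
\]
whose solution is
\begin{equation} \label{ring}
p = \frac{D \phi'}{r} \rho, \qquad j = -\frac{D \cot\theta}{2l \sqrt{\Delta}} \, p.
\end{equation}
With $E_0 = e^{-\phi} K$ and $k_\pm = E_0 \pm E_\varphi$, the energy-momentum tensor of the ring is
\[
\sum_\pm \frac{\rho + p \pm 2j}{4} \, k_\pm \otimes k_\pm + \frac{\rho - p}{2} \left( E_0 \otimes E_0 - E_\varphi \otimes E_\varphi \right).
\]
Each of the three tensors in this sum obeys the weak, strong and dominant energy conditions. So does the ring, provided that $p \leq \rho$ and $2|j| \leq \rho + p$, that is,
\[
\phi' \leq \frac{r}{D}, \qquad \cot\theta \leq \frac{l \sqrt{\Delta} \, (r - M)}{Mr^2 + 2l^2 r - Ml^2}.
\]
Both inequalities hold for large $r$ whenever $\tan\theta > M/l$. Hence Theorem~\ref{main} fails for every $l > 0$, as one would expect from the fact that geodesics in this spacetime lie on cones \cite{LN98}. For $M = 0$ there are such rings arbitrarily far away, with radius approaching $2l$.

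To compare with (\ref{particle}) we use Theorem~\ref{exact}. A spin density for the ring is the uniform layer $2j E_r$ on the spherical cap which it bounds around $\theta = 0$. This cap has area $2\pi D (1 - \cos\theta)$, and the ring has length $\ell = 2\pi \sqrt{D} \sin\theta$. Using (\ref{mass}) and (\ref{ring}), we find
\[
\int {\bf s} \cdot {\bf H} = -\eta \, p \, \ell, \qquad \int m = (\rho - \eta p) \, \ell, \qquad \eta = \frac{2\cos\theta}{1 + \cos\theta},
\]
and therefore, whenever the total mass is nonzero,
\[
\frac{\int {\bf s} \cdot {\bf H}}{\int m} = \frac{\eta \phi'}{\eta \phi' - r/D}.
\]
This is the exact finite size version of (\ref{particle}), to which it reduces as $\theta \to 0$. For $M \ll l$, the distant equilibria of \cite{N07} are thus approximated by rings of small angular size which obey all three energy conditions.

Near the horizon, where $\phi' > r/D$, it was found in \cite{N07} that the spin of a particle with $m>0$ must point outwards. By contrast, (\ref{ring}) shows that the spin of a ring with $\rho > 0$ always points inwards. The explanation lies in (\ref{mass}). By (\ref{particle}), the energy of the particle as measured by the stationary observers is
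\[
m - {\bf s} \cdot {\bf H} = \frac{mr}{r - D\phi'},
\]
which is negative precisely in the region where the spin is reversed.

\end{document}
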